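\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EFT}{1|1\textrm{-}\mathrm{EFT}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title{Supersymmetric Euclidean field theories and the index bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

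\begin{abstract}
We give a short proof that Ulrickson's spaces of $1|1$-dimensional Euclidean
field theories represent real and complex K-theory. An explicit mass term
deforms any compact family of field theories to its index bundle, so that
neither group completion nor subdivision is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note gives a direct proof of a theorem of Ulrickson
\cite[Theorem 1.1]{U}.

\begin{theorem}\label{main}
The simplicial sets $\EFT_\C$ and $\EFT_\R$ of oriented supersymmetric
Euclidean field theories of dimension one have realizations homotopy equivalent
to $BU\times\Z$ and $BO\times\Z$, respectively.
\end{theorem}

\subsection{Background}
Stolz and Teichner \cite{ST04} related $1|1$-dimensional field theories to
K-theory through super semigroups of self-adjoint operators. Further models were
given by Cheung \cite{Cheung} and by Hohnhold, Stolz and Teichner \cite{HST}.
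In the model of \cite{U} the generator of the semigroup need not be
self-adjoint, and the state spaces of a family form a module that need not be
projective.

The proof in \cite{U} compares field theories with the nerve of a topological
category $\mathrm{QVect}$, a group completion whose homotopy type is obtained by
adapting \cite[Section 7]{HST}. The comparison uses $Ex^\infty$, barycentric
subdivisions adapted to the spectrum, a homotopy between two kinds of
subdivision, and deformations that are built on separate simplices and must be
matched along faces.

\subsection{Novelty}
None of those steps occurs here. We compare field theories directly with
Grassmannians, and every deformation is given by one formula on a whole finite
subcomplex. The topological inputs are the classification of vector bundles,
the smoothing of singular simplices, and Whitehead's theorem. We use the
definition of field theory in \cite{U}, which is by generators and relations,
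but none of the results of that paper.

Several ideas are borrowed. The index bundle is that of Atiyah
\cite[Appendix]{Atiyah} and J\"anich \cite{Janich}, and our plan follows their
treatment of Fredholm operators, with a rescaling in place of Kuiper's theorem.
A close relative is Furuta's theorem that Hermitian vectorial bundles represent
K-theory; see \cite{Gomi}. Berwick-Evans \cite{BE} constructs an index for
reflection positive field theories with energy cutoffs, and shows that it
vanishes on theories that rescale to zero. The use of Newton's identities comes
from \cite[Lemma 3.3]{U}, and the simplest case of our rescaling is
\cite[Example 2.7]{U}. The additions are formula \eqref{contour}, which supplies
all the analysis, and the mass term \eqref{mass}, which needs no
self-adjointness.

\subsection{Heuristics of the proof}
A field theory is essentially a super vector space with an odd operator $D$. If
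the spectrum of $D^2$ lies in the open right half plane, then $D/u$ describes a
path of theories that reaches the zero theory at $u=0$. The index is the only
obstruction to moving the spectrum there. So a family minus its index can be
deformed to zero, and the family itself can be deformed to its index.

\section{Definitions and Preliminaries}

\subsection{Conventions}
Let $\F$ be $\R$ or $\C$, and let $K$ be the corresponding K-theory. Let
$H=H^0\oplus H^1$ be a super Hilbert space over $\F$, with an orthonormal basis
$e_1,e_2,\dots$ in each parity. Conjugation fixes these bases. We write
$H=H_1\oplus H_2\oplus H_3$, where $H_j$ is the closed span of the $e_i$ of both
parities with $i\equiv j \pmod 3$. For an odd operator $D$ on $V$ we write
$D^+\colon V^0\to V^1$ and $D^-\colon V^1\to V^0$ for its components.
Eigenvalues are always taken in $\C$. The standard simplex $|\Delta^k|$ lies in
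its affine span $\bbA^k$.

\subsection{Families of field theories}
Over a point, a field theory in the sense of \cite[Definition 2.5]{U} consists
of finite-dimensional super subspaces $V,W\subset H$, an even pairing
$L\colon W\otimes V\to\F$, and a function $R(t,\theta)$ on $\R^{1|1}_{>0}$ with
values in $V\otimes W$. Composing $R$ with $L$ must give super semigroups on $V$
and on $W$ that start at the identity. Then $L$ is perfect, so it identifies
$V\otimes W$ with $\mathrm{End}(V)$. For $R=A(t)+\theta B(t)$ the semigroup law
reads
\begin{gather*}
A(s+t)=A(s)A(t),\qquad B(s+t)=A(s)B(t)=B(s)A(t),\\
A'(s+t)=-B(s)B(t).
\end{gather*}
Hence the odd operator $D=A(t)^{-1}B(t)$ is independent of $t$, and
\[
A(t)=e^{-tD^2},\qquad B(t)=De^{-tD^2}.
\]
Conversely, every odd $D$ gives a solution. We therefore write a field theory as
$(V,W,L,D)$. Its \emph{energies} are the real parts of the eigenvalues of $D^2$.
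Transposes with respect to $L$ are marked by $\top$.

\begin{defn}\label{family}
A \emph{family} $E$ over a manifold $S$ assigns a field theory
$E_x=(V_x,W_x,L_x,D_x)$ to each $x\in S$, subject to the following requirement.
There are graded $C^\infty(S)$-modules $\cV,\cW$ of smooth sections of finite
rank super subbundles of $S\times H$, whose sets of values at $x$ are $V_x$ and
$W_x$, such that:
\begin{enumerate}
\item $A(t)$ and $B(t)$, viewed in $V_x\otimes W_x\subset H\otimes H$, are
smooth on $\R_{>0}\times S$.
\item For $X\in\{A,B\}$ and $t\ge0$, the operator $X(t)$ preserves $\cV$ and
$X(t)^\top$ preserves $\cW$. For $v\in\cV$ and $w\in\cW$, the functions
$X(s^2)v$, $X(s^2)^\top w$ and $L(w,X(s^2)v)$ are smooth on $\R\times S$.
\item $\tr A(t)$ and $\str A(t)$ are smooth on $\R_{>0}\times S$.
\end{enumerate}
\end{defn}

This is \cite[Definition 2.5]{U} in components, with (2) expressing the identity
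relation. As in \cite{U}, pullback is precomposition, and a family is determined
by its restrictions to points \cite[Remark 2.8]{U}. We read a tensor factor of
functions of $t$ or $s$ as smooth dependence on that variable, before and after
composing with $L$. Appendix~\ref{variants} shows that the proof also covers two
stricter readings.

Families pull back along smooth maps, with modules generated by the pulled back
sections. Families lying in orthogonal subspaces of $H$ have a direct sum.

\begin{example}
A \emph{bundle family} is one in which $V$ and $W$ are smooth subbundles of
$S\times H$ and $L,D$ are smooth. The modules of all sections satisfy (1)--(3).
In particular, subbundles $U\subset S\times H^0$ and $U'\subset S\times H^1$
give a bundle family $[U|U']$ with $V=U\oplus U'$, $W=\overline V$,
$L(w,v)=\langle\bar w,v\rangle$ and $D=0$.
\end{example}

\subsection{A classifying space}\label{classifying}
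Let $Gr_N$ be the manifold of all linear subspaces of $\F^{2N}$, included in
$Gr_{N+1}$ by $U\mapsto U\oplus\F e_{2N+1}$. Let $\cG_N$ be its simplicial set
of smooth singular simplices. The singular simplices of a manifold can be
deformed to smooth ones, compatibly with faces and fixing those already smooth
\cite[Lemma 18.8]{Lee}. So $|\cG_N|\to Gr_N$ is a homotopy equivalence.

The mapping telescope $\cB$ of the $|\cG_N|$ is thus the usual model of
$BU\times\Z$ or $BO\times\Z$. Its fundamental groups have order at most two. For
a finite CW complex $Z$, every map $Z\to\cB$ deforms into some $|\cG_N|$, where
it determines a bundle $U\subset Z\times\F^{2N}$. The rule $U\mapsto[U]-N$ is a
bijection
\begin{equation}\label{represent}
[Z,\cB]\longrightarrow K(Z)
\end{equation}
on free homotopy classes \cite[Section II.1]{Karoubi}.

\subsection{Simplices and homotopies}\label{simplices}
A $k$-simplex of $\EFT=\EFT_\F$ is a family over $\bbA^k$, two families being
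identified if they agree on $|\Delta^k|$ \cite[Definition 2.13]{U}. It is enough
to give the family on a neighborhood of $|\Delta^k|$, since $\bbA^k$ maps
smoothly into any such neighborhood fixing $|\Delta^k|$ pointwise. We write
$\mathcal{E}$ for the geometric realization of $\EFT$.

Fix a representative of each nondegenerate simplex. For a finite simplicial
subset $Y\subset\EFT$, the representatives of its nondegenerate simplices form a
single family $E$ over $S=\coprod\bbA^k$. The space $|Y|$ is a quotient of the
compact set $C=\coprod|\Delta^k|$, and for $x\in C$ the theory $E_x$ depends
only on the image of $x$ in $|Y|$. Call an object defined for $x$ near $C$
\emph{intrinsic} if its value at $x$ depends only on $E_x$.

\begin{lemma}\label{homotopy}
An intrinsic family near $C$ defines a simplicial map $Y\to\EFT$, with $E$
giving the inclusion. A family of the form $(x,u)\mapsto h(E_x,u)$ near
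$C\times[0,1]$ defines a homotopy between its ends.
\end{lemma}

\begin{proof}
An $m$-simplex of $Y\times\Delta^1$ consists of a simplex $y$ of $Y$ and an
affine map $\alpha\colon|\Delta^m|\to[0,1]$. Send it to
$z\mapsto h(y(z),\alpha(z))$. This rule commutes with faces and degeneracies.
The result extends to a family near $|\Delta^m|$, because $y$ is an affine
pullback of a nondegenerate simplex. The first claim is the case where $h$ does
not depend on $u$.
\end{proof}

We write $E'\simeq E''$ for intrinsic families joined by a chain of such
homotopies.

\section{Properties of Families}

We show that the low energy part of a family is a bundle family. We then obtain
two deformations: one changes $D$ at low energy, and the other sends $D$ to
infinity.

\subsection{Energy cutoffs}
Let $E$ be a family over any manifold $S$. Choose $n\ge1$ with $\dim V_x\le n$
for all $x$, and put
\[
p_x(z)=z^{\,n-\dim V_x}\det\bigl(z-A_x(1)\bigr).
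\]
Let $O_\lambda$ be the open set of monic polynomials of degree $n$ with no root
of modulus $e^{-\lambda}$. Then $S_\lambda=\{x: p_x\in O_\lambda\}$ is the set
where $\lambda$ is not an energy. Let $P_\lambda$ be the spectral projection of
$D_x^2$ onto the sum $V_{<\lambda}$ of the generalized eigenspaces of energy
less than $\lambda$.

\begin{lemma}\label{cutoff}
The coefficients of $p_x$ are smooth. In particular $S_\lambda$ is open and
energies are locally bounded below. Over $S_\lambda$, for integers $m\ge0$,
\begin{equation}\label{contour}
A(m)(1-P_\lambda)=\sum_{j=0}^{n-1}c_{mj}(x)A(j),
\end{equation}
where the $c_{mj}$ are smooth and each of their derivatives is
$O(e^{-\lambda m})$, locally uniformly in $x$. The projection $P_\lambda$ splits
$E$ over $S_\lambda$ into families $E_{<\lambda}\oplus E_{>\lambda}$, and
$E_{<\lambda}$ is a bundle family.
\end{lemma}

\begin{proof}
The power sums of the roots of $p_x$ are the smooth functions $\tr A(m)$,
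$m\ge1$. By Newton's identities the coefficients are smooth. Write
\[
\frac{p_x(z)-p_x(y)}{z-y}=\sum_{j=0}^{n-1}q_j(z,x)\,y^j .
\]
Since $p_x(A(1))=0$, we have $(z-A(1))^{-1}=\sum_j q_j(z,x)A(j)/p_x(z)$.
Cauchy's formula now gives \eqref{contour}, and the estimate, with
\[
c_{mj}(x)=\frac1{2\pi i}\oint_{|z|=e^{-\lambda}}z^m\,
\frac{q_j(z,x)}{p_x(z)}\,dz .
\]
These functions are real if $\F=\R$.

The case $m=0$ shows that $P_\lambda$ is a polynomial in $A(1)$ with smooth
coefficients. So $P_\lambda$ and $P_\lambda^\top$ split the modules over
$S_\lambda$, and both summands inherit (1)--(3). The rank of $P_\lambda$ counts
the roots of $p_x$ outside the circle, so it is locally constant. Thus the
smooth sections $P_\lambda v$ and $P_\lambda^\top w$ span subbundles and include
local frames of them. In such frames $L$ and $D=B(0)$ are smooth by (2).
\end{proof}

\subsection{Perturbation lemma}
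Given $x\in S$, take $\lambda>0$ above all energies of $E_x$. Near $x$ we call
$E_{<\lambda}$ and $E_{>\lambda}$ the \emph{light} and \emph{heavy} summands at
$x$. Their germs do not depend on $\lambda$, because ranks are locally constant.
The heavy summand has positive energies, so $D$ is bijective on each of its
fibers.

A section of $V$ is \emph{light} if near each point it is a smooth section of
the light summand. A fiberwise operator on $V$ is \emph{light} if near each
point it is a smooth endomorphism of the light summand and zero on the heavy
one. On a bundle family, light just means smooth.

For other examples, let $\psi$ be a smooth function on monic polynomials with
support in $O_\lambda$, let $\pi_\lambda$ be the orthogonal projection of $H$
onto $V_{<\lambda}$, and let $h\in H$. Then
\begin{equation}\label{examples}
\psi(p_x)\,\pi_\lambda h\qquad\text{and}\qquad\psi(p_x)\,P_\lambda
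\end{equation}
are light, and they depend only on $E_x$. Indeed, they vanish near any point
outside $S_\lambda$, while near a point of $S_\lambda$ the bundle $V_{<\lambda}$
is a smooth spectral summand of the light one.

\begin{lemma}\label{perturb}
Let $M$ be an odd light operator, and let $S'\subset S$ be open with compact
closure. Then $(V_x,W_x,L_x,D_x+uM_x)$ is a family over $S'\times\R$.
\end{lemma}

\begin{proof}
Use the modules pulled back from $S$. Locally in $S$, the data are the sum of a
bundle family and the unchanged heavy summand, so (1)--(3) hold locally.
Smoothness is a local condition, and a finite partition of unity shows that the
modules are preserved over $S'\times\R$.
\end{proof}

\subsection{Rescaling lemma}

\begin{lemma}\label{rescale}
Suppose that all energies of $E$ are positive. Then there is a family
$\widetilde E$ over $S\times\R$ equal to $(V_x,W_x,L_x,D_x/u)$ for $u>0$ and to
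the zero theory for $u\le0$.
\end{lemma}

\begin{proof}
Let $f(t,x)$ be one of the functions in (1) or (3), or one of
\begin{equation}\label{coefficients}
D^kA(t)v,\qquad (D^kA(t))^\top w,\qquad L(w,D^kA(t)v),
\end{equation}
with $v\in\cV$, $w\in\cW$ and $k\ge0$. At a given point choose $\lambda>0$ below
all energies. Then $P_\lambda=0$ nearby, and \eqref{contour} gives
\[
f(t+m,x)=\sum_j c_{mj}(x)f(t+j,x).
\]
Taking $t\in[1,2]$ here shows that $f$ and all its derivatives decay like
$e^{-\lambda t}$ as $t\to\infty$, locally uniformly in $x$.

We have $\widetilde A(t)=A(t/u^2)$ and $\widetilde B(t)=u^{-1}B(t/u^2)$. For
$\widetilde E$, each derivative of a function in (1) or (3) is therefore
$O(u^{-l}e^{-\lambda t/u^2})$ as $u\to0^+$, for some $l$. So these functions
extend smoothly by zero.

Take the modules generated by the sections
\[
e^{-1/u}\widetilde D^k\widetilde A(t)v\qquad\text{and}\qquad
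e^{-1/u}\bigl(\widetilde D^k\widetilde A(t)\bigr)^\top w
\qquad(k\ge0,\ t\ge0),
\]
extended by zero. They have the right fibers and are preserved by the required
operators. It remains to see that the generators are smooth and satisfy the
smoothness conditions in (2). All the functions in question have the form
\[
e^{-j/u}u^{-k}f\bigl((t+s^2)/u^2,x\bigr)=e^{-j/u}u^{-k}g\bigl(r(s)/u,x\bigr),
\qquad j\in\{1,2\}.
\]
Here $f$ is as in \eqref{coefficients}, $g(s,x)=f(s^2,x)$, and $r(s)$ is $s$ if
$t=0$ and $\sqrt{t+s^2}$ if $t>0$. The function $g$ is smooth by (2), since $D$
and $D^\top$ preserve the modules. By the decay of $f$, its derivatives are
bounded in $s$, locally uniformly in $x$. So each derivative of the displayed
function is locally $O(u^{-l}e^{-1/u})$ for some $l$, and the extension by zero
is smooth.
\end{proof}

A \emph{mass term} for a family is an odd light operator $M$ such that all
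energies of $D+M$ are positive. For example, a smooth isomorphism $U\cong U'$
gives an odd involution, which is a mass term for $[U|U']$.

\begin{cor}\label{cancel}
In the setting of Section~\ref{simplices}, let $E'$ and $E''$ be intrinsic
families lying in orthogonal subspaces of $H$. If $E'$ has an intrinsic mass
term, then $E'\oplus E''\simeq E''$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{perturb} and then Lemma~\ref{rescale} to $E'$. Neither enlarges
$V_x$ or $W_x$, so $E''$ can be added throughout.
\end{proof}

\section{The map and its inverse}

\subsection{Field theories from subspaces}
Using the first basis vectors of $H_1$, regard $\F^{2N}$ as a subspace of
$H_1^0$ and $\F^N$ as a subspace of $H_1^1$. Define
\[
F_N\colon\cG_N\to\EFT,\qquad U\mapsto[U|\F^N].
\]
The restriction of $F_{N+1}$ to $\cG_N$ is the sum of $F_N$ and a fixed theory
$[\F|\F]$. Lemmas~\ref{perturb} and~\ref{rescale} give a path from $[\F|\F]$ to
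zero, and adding this path to $F_N$ gives a homotopy between
$F_{N+1}|_{\cG_N}$ and $F_N$. These maps and homotopies define a map on the
telescope,
\[
F\colon\cB\to\mathcal{E}.
\]

\subsection{The index bundle}
Let $Y$, $E$ and $C$ be as in Section~\ref{simplices}. A \emph{stabilizer} is a
list $\sigma=(\sigma_1,\dots,\sigma_N)$ of light intrinsic sections of $V^1$
such that
\[
(D^+,\sigma)\colon V^0\oplus\F^N\to V^1
\]
is onto at every point near $C$.

\begin{lemma}\label{kernel}
Stabilizers exist. The kernel $I_\sigma$ of $(D^+,\sigma)$ is a smooth intrinsic
vector bundle near $C$, and there it lies in $V^0_{<\Lambda}\oplus\F^N$ for some
constant $\Lambda>0$.
\end{lemma}

\begin{proof}
Take any list $\sigma$ of light odd sections, and let $E_{<\lambda}$ be the
light summand at $x$. On the heavy summand $D^+$ is bijective. So near $x$ the
map $(D^+,\sigma)$ has the same kernel and cokernel as the smooth bundle map
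\[
V^0_{<\lambda}\oplus\F^N\to V^1_{<\lambda}.
\]
Hence surjectivity is an open condition, and where it holds the kernel is a
smooth bundle. Finitely many sections of the form \eqref{examples} span $V^1_x$.
Compactness of $C$ now provides both a stabilizer and the bound $\Lambda$.
\end{proof}

\begin{constr}
Being intrinsic, $I_\sigma$ descends to a vector bundle on $|Y|$. Put
\[
\ind(Y)=[I_\sigma]-N\in K(|Y|).
\]
This does not depend on $\sigma$, since a second stabilizer $\sigma'$ of length
$N'$ gives an exact sequence
$0\to I_\sigma\to I_{(\sigma,\sigma')}\to\F^{N'}\to0$. Stabilizers restrict to
simplicial subsets, so these classes are compatible with restriction.

A map $f$ from a finite CW complex $Z$ to $\mathcal{E}$ lands in some finite
$|Y|$, and so does any homotopy of such maps. Thus $f\mapsto f^*\ind(Y)$ is a
well-defined function
\[
\ind\colon[Z,\mathcal{E}]\to K(Z).
\]
\end{constr}

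\section{Equivalence}

We show that $F_*\colon[Z,\cB]\to[Z,\mathcal{E}]$ is bijective for every finite
CW complex $Z$, and then deal with basepoints.

\subsection{Injectivity of the induced map}

\begin{prop}
The composite $\ind\circ F_*$ is the bijection \eqref{represent}. In particular
$F_*$ is injective.
\end{prop}

\begin{proof}
Let $Y$ be a finite simplicial subset of the image of $F_N$. On $|Y|$ we have
$V^0=U$ and $V^1=\F^N$. A stabilizer of length $N'$ gives an exact sequence of
vector bundles $0\to I_\sigma\to U\oplus\F^{N'}\to\F^N\to0$. Hence
$\ind(Y)=[U]-N$.
\end{proof}

\subsection{Surjectivity of the induced map}

\begin{prop}\label{surjective}
The inclusion of any finite simplicial subset $Y\subset\EFT$ is homotopic to a
map that factors through some $F_N$. In particular $F_*$ is surjective.
\end{prop}

\begin{proof}
We first make room. Let $J$ be the isometry $e_i\mapsto e_{3i}$ of $H$. The
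operator $J_u=(1-u)+uJ$ is injective for all $u$; when $u\neq1$, look at the
first nonzero coordinate of a vector. Apply $J_u$ to $\cV$ and $\cW$, and
transport $L$ and $D$. This changes the functions in (1)--(3) only by applying
$J_u$ or $J_u\otimes J_u$, so it is a homotopy. We may therefore assume that $E$
lies in $H_3$.

Choose a stabilizer $\sigma$, with kernel $I$ and bound $\Lambda$. By
compactness, the coordinate projection $H^0\oplus\F^N\to\F^m\oplus\F^N$ is
injective on the fibers of $I$ near $C$ for large $m$. Appending zero sections
to $\sigma$ preserves this, so we may assume $N\ge m$. This embeds $I$ in
$\F^{2N}$ and gives a family $[I|\F^N]$ in $H_1$ that factors through $F_N$.
Place a copy $[\F^N|I]$ with reversed parity in $H_2$. We claim that
\[
E\ \simeq\ E\oplus[\F^N|I]\oplus[I|\F^N]\ \simeq\ [I|\F^N].
\]
Exchanging the last two summands is a mass term on their sum, so
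Corollary~\ref{cancel} gives the first homotopy. It gives the second once we
find an intrinsic mass term for $E'=E\oplus[\F^N|I]$.

A polynomial of degree $n$ cannot have roots on $n+1$ disjoint circles, so
$O_\Lambda,O_{\Lambda+1},\dots,O_{\Lambda+n}$ cover the space of monic
polynomials of degree $n$. Choose a subordinate smooth partition of unity
$\psi_0,\dots,\psi_n$, and put
\[
T=\sum_{j=0}^n\psi_j(p_x)P_{\Lambda+j}.
\]
Extend $T$ by the identity, and $D$ by zero, on $[\F^N|I]$. Then $T$ is a light
intrinsic operator on $E'$. It acts on each generalized eigenspace of $D^2$ by a
scalar in $[0,1]$, and this scalar is $1$ if the energy is less than $\Lambda$.
Choose $c>0$ such that all energies near $C$ exceed $-c$. Then every eigenvalue
of $D^2+cT$ has positive real part.

Let $\pi_I$ be the orthogonal projection of $H^0\oplus\F^N$ onto $I$. Define a
map from the even part of $E'$ to its odd part by
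\[
\Phi\colon V^0\oplus\F^N\to V^1\oplus I,\qquad
\Phi(v,a)=\bigl(D^+v+\sigma a,\ \pi_I(Tv,a)\bigr).
\]
The first component is onto with kernel $I$. The second is the identity on $I$,
by the choice of $\Lambda$. So $\Phi$ is bijective at each point, and we can
define an odd intrinsic operator $\widehat D$ on $E'$ by
\begin{equation}\label{mass}
\widehat D^+=\Phi,\qquad \widehat D^-=\Phi^{-1}(D^2+cT).
\end{equation}
On the odd part $\widehat D^2=D^2+cT$, and on the even part $\widehat D^2$ is
conjugate to this by $\Phi$. So all energies of $\widehat D$ are positive.

Finally, $\Phi$ preserves the light and heavy summands at any point. On the
light summand it is a smooth bundle isomorphism, so $\widehat D$ is smooth
there. On the heavy summand $T=0$ and $\Phi=D^+$, so
$\widehat D^-=(D^+)^{-1}D^+D^-=D^-$. Thus $\widehat D-D$ is light, and it is the
required mass term.
\end{proof}

\subsection{Conclusion}

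\begin{proof}[Proof of Theorem~\ref{main}]
Taking $Z$ to be a point shows that $F$ is bijective on components. Fix a
basepoint in $\cB$ and take $Z=S^k$ with $k\ge1$. A based map that is freely
null-homotopic is trivial in $\pi_k$, so $F$ is injective on $\pi_k$.
Surjectivity on free classes says that each element of $\pi_k\mathcal{E}$ has the
form $\gamma\cdot F_*\beta$, with $\gamma\in\pi_1\mathcal{E}$ and
$\beta\in\pi_k\cB$.

For $k=1$ this shows that every element of $\pi_1\mathcal{E}$ has square one,
since that is true in $\pi_1\cB$. So $\pi_1\mathcal{E}$ is abelian, and $F$ is
onto on $\pi_1$. For general $k$ we may then write $\gamma=F_*\gamma'$, and
$\gamma\cdot F_*\beta=F_*(\gamma'\cdot\beta)$. Thus $F$ is a weak equivalence of
CW complexes, and hence a homotopy equivalence by Whitehead's theorem.
\end{proof}

\appendix

\section{Variants of the Definition}\label{variants}

The definition in \cite{U} can be read more strictly in two ways. The theorem
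holds under either or both, with the same homotopies.

\subsection*{Algebraic tensor products}
One may require that each $A(t)$, $t>0$, and hence each $B(t)$, be a finite sum
$\sum v_i\otimes w_i$ with $v_i\in\cV$ and $w_i\in\cW$. Bundle families have
this property. It passes to pullbacks, sums, spectral summands and images under
$J_u$. It is preserved in Lemma~\ref{perturb} by the same partition of unity.
Lemma~\ref{rescale} is needed only for $u<2$. There, fix $t>0$ and write
$A(t/8)=\sum v_i\otimes w_i$. The semigroup law gives
\[
\widetilde A(t)=\sum_{i,j}e^{2/u}L\bigl(w_i,A(t/u^2-t/4)v_j\bigr)\,
(e^{-1/u}v_i)\otimes(e^{-1/u}w_j).
\]
The scalar coefficients extend smoothly by zero, by the decay proved in that
lemma. So $\widetilde E$ has the property too.

\subsection*{Modules as data}
One may regard $\cV$ and $\cW$ as part of a family. Two families over $\bbA^k$
then give the same simplex when their pullbacks agree along every smooth map
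into $|\Delta^k|$. Each family constructed above came with specified modules:
all sections for a bundle family, pulled back modules in Lemma~\ref{perturb},
and modules with explicit generators in Lemma~\ref{rescale} and
Proposition~\ref{surjective}. These prescriptions commute with pullback, and
they give the intended modules at $u=0$ and $u=1$. So they define simplicial
maps and homotopies as in Lemma~\ref{homotopy}. The index uses only the theories
$E_x$ and is unchanged.

\end{document}
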